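\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newcommand{\IC}{\mathrm{IC}_\kappa}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{assump}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{KoPA: A Short Proof of Configuration Selection Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kronecker product is observed in Gaussian noise, and the dimensions of its
two factors are unknown. Cai, Chen and Xiao showed that an information
criterion recovers these dimensions with high probability. We give a short and
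elementary proof of their theorem. The residual of a wrong configuration is the
minimum of a quadratic form on the unit sphere, and we control this form with
one moment generating function and one net. No bound on the norm of a random
matrix, no concentration of measure, and no analysis of the expected criterion
is needed. The proof keeps the original penalty threshold $2\ln2$, dispenses
with the separate assumptions on the dimension and the representation gap, and
gives a finite sample error bound that does not involve the number of
configurations. The separation of the expected criteria follows from the same
lemma and a variance bound.
\end{abstract}

\noindent\textbf{Keywords:} Covering Argument, Information Criterion, Kronecker
Product, Low Rank Approximation, Selection Consistency

\section{Introduction}

Large data matrices, such as images and adjacency matrices of networks, often
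consist of blocks that resemble each other. A Kronecker product
$\bm A\otimes\bm B$, whose $(i,j)$-th block is $a_{ij}\bm B$, describes such a
pattern with few parameters. Once the dimensions of $\bm A$ and $\bm B$, called
the \emph{configuration}, are fixed, the best fit of this form is found by
rearranging the entries and computing a rank one approximation \citep{vlp}.

The Kronecker product approximation (KoPA) of \citet{kopa} also chooses the
configuration from the data, by minimizing an information criterion. The same
authors use this choice as a step in fitting sums of products with different
configurations \citep{hybrid}, and study its analogue for matrix completion
\citep{completion}. The main result of \citet{kopa} is their Theorem~3, which
states that the choice is consistent and gives an exponential bound on the
error probability.\footnote{Theorem numbers and all comparisons refer to the
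arXiv version. We have not compared its text with that of the journal version.}
Their proof is the only one we know of. It first separates the expected
criteria (their Theorem~2), using the sharp bound on the norm of a Gaussian
matrix, a perturbation bound for the top singular value, a lemma on expected
logarithms, and a minimization over aspect ratios. It then returns to the
observed criteria through Gaussian concentration and chi-square tail bounds.

In this paper we compare the observed criteria directly. The original argument
writes the residual as the total sum of squares minus the squared top singular
value, and bounds the two terms separately. We keep them together as one
quadratic form, and measure its fluctuation relative to the corresponding form
of the signal. The part of the signal that a wrong configuration can fit then
drops out, and all configurations are handled by the same calculation.

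The tools are standard. The net argument for quadratic forms is the one
presented by \citet[Lemmas~5.2 and~5.4]{vershynin}. Taking the net in the
geometry of the population form is familiar from covariance estimation, and
\citet{caizhang} apply nets to Gram matrices of signal plus noise in their
study of singular subspaces. The moment generating function bound is of the
kind used by \citet{lm}, and giving larger models smaller error probabilities
in a union bound follows \citet{bm}. Reading a penalty on the log residual as a
multiplier of the residual is done by \citet{bgh}, and by \citet{giraud} for
rank selection. Our contribution is to apply these tools to a quadratic form
for which nothing else is required.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:ic} the
criterion and the idea of the proof. Section~\ref{sec:theory} states the
results and compares them with the original ones. Section~\ref{sec:conclusion}
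concludes. The main theorem is proved in Appendices~\ref{app:lemma}
and~\ref{app:main}, and the result on expected criteria in
Appendix~\ref{app:gap}.

\medskip
\noindent\textbf{Notations:} We write $\|\cdot\|$, $\|\cdot\|_F$ and
$\|\cdot\|_S$ for the Euclidean, Frobenius and spectral norms, a prime for the
transpose, $\langle\bm S,\bm T\rangle=\tr(\bm S'\bm T)$, and
$a\wedge b=\min\{a,b\}$.

\section{Kronecker Product Model}\label{sec:model}

\subsection{Model and Configurations}

Let $P$ and $Q$ be positive integers and $D=PQ$. The data form a $P\times Q$
matrix
\begin{equation}\label{eq:model}
  \bm Y=\bm X+\frac{\sigma}{\sqrt D}\bm E,\qquad
  \bm X=\lambda\bm A\otimes\bm B,\qquad \|\bm A\|_F=\|\bm B\|_F=1,
\end{equation}
where $\lambda,\sigma>0$ and $\bm E$ is noise. The signal $\bm X$ is
deterministic except in Section~\ref{sec:random}.

A configuration is a pair $c=(p,q)$ with $p\mid P$ and $q\mid Q$. It specifies
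that the first factor is $p\times q$. The candidate set $\mathcal C$ consists of
the configurations with $1<pq<D$. We denote the true one by $c_0\in\mathcal C$,
and the set of wrong ones, assumed nonempty, by
$\mathcal W=\mathcal C\setminus\{c_0\}$. The setting of \citet{kopa} is
$P=2^M$, $Q=2^N$.

For $c\in\mathcal C$, let $k=k_c$ and $\ell=\ell_c$ be the smaller and the
larger of $pq$ and $D/(pq)$, so that
\[
  k\ell=D,\qquad 2\le k\le\sqrt D .
\]
At most $2k$ configurations share a given value of $k$. Indeed, such a
configuration is determined by which factor has $k$ entries and by the number
of rows of that factor.

\subsection{Estimation with a Known Configuration}

Cut a $P\times Q$ matrix $\bm T$ into a $p\times q$ array of equal blocks, and
list the vectorized blocks as rows. After a transposition if necessary, this
gives a $k\times\ell$ matrix $\mathcal R_c[\bm T]$. The map $\mathcal R_c$ only
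permutes entries, and it carries the Kronecker products of configuration $c$
onto the matrices $uv'$ with $\|u\|=1$ \citep{vlp}. For fixed $u$, the best
choice of $v$ amounts to projecting each column onto $u$. The squared distance
from $\bm T$ to these Kronecker products is therefore
\begin{equation}\label{eq:rss}
  \RSS_c(\bm T)=\min_{u\in\mathbb R^k,\ \|u\|=1}
     \|(\bm I-uu')\mathcal R_c[\bm T]\|_F^2
  =\|\bm T\|_F^2-\|\mathcal R_c[\bm T]\|_S^2 .
\end{equation}

\section{Configuration Determination through an Information Criterion}
\label{sec:ic}

KoPA selects the minimizer over $\mathcal C$ of
\[
  \IC(c)=D\ln\RSS_c(\bm Y)+\kappa\eta_c,\qquad \eta_c=k_c+\ell_c .
\]
The choices $\kappa=2$ and $\kappa=\ln D$ give AIC and BIC. Write
$\eta_0=\eta_{c_0}$. Rescaling $\bm Y$ adds the same constant to every $\IC(c)$
and preserves $\lambda/\sigma$. From now on we therefore take $\sigma^2=D$, so
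that
\[
  \bm Y=\bm X+\bm E .
\]

We need only two facts about the criterion. First, $\bm X$ is itself a
candidate fit under $c_0$, so
\begin{equation}\label{eq:true}
  \IC(c_0)\le D\ln\|\bm E\|_F^2+\kappa\eta_0 .
\end{equation}
Second, $4^{-x}\le1-x$ on $[0,1/2]$, because the left side is convex and the
two sides agree at the endpoints. Since $\eta_c/D\ge1/k$, taking $x=1/k$ gives
\begin{equation}\label{eq:wrong}
  \IC(c)\ge D\ln\frac{\RSS_c(\bm Y)}{1-1/k}
  \qquad\text{whenever }\kappa\ge2\ln2 .
\end{equation}

Here is the idea behind the rest of the proof. For a fixed $u$, the projection
in \eqref{eq:rss} removes on average a fraction $1/k$ of the noise energy
$\|\bm E\|_F^2$. By \eqref{eq:wrong}, the penalty restores that fraction. A
wrong configuration thus pays for all of the noise and also for the signal it
cannot fit. Minimizing over $u$ changes little, because $u$ has at most
$\sqrt D$ coordinates. Lemma~\ref{lem:main} below makes this precise.

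\section{Theoretical Results}\label{sec:theory}

\subsection{Assumptions}

The \emph{representation gap} of \citet{kopa} is
$\psi^2=1-\max_{c\in\mathcal W}\|\mathcal R_c[\bm A\otimes\bm B]\|_S^2$. It
enters our results only through
\[
  \delta=(\lambda/\sigma)^2\psi^2 .
\]
By \eqref{eq:rss} and the normalization $\sigma^2=D$,
\begin{equation}\label{eq:delta}
  \min_{c\in\mathcal W}\RSS_c(\bm X)=D\delta .
\end{equation}

\begin{assump}[Noise]\label{as:noise}
The entries of $\bm E$ are independent standard normal variables.
\end{assump}

\begin{assump}[Penalty]\label{as:penalty}
As $D\to\infty$, $\kappa\ge2\ln2$ and $\kappa\eta_0=o\big(D\ln(1+\delta)\big)$.
\end{assump}

Both are among the hypotheses of Theorems~2 and~3 of \citet{kopa}. Since
$\eta_0\ge2\sqrt D$ and $\ln(1+\delta)\le\delta$, Assumption~\ref{as:penalty}
implies $\sqrt D\,\delta\to\infty$.

\subsection{Consistency of Configuration Selection}

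All our results rest on the following lower bound for the wrong residuals. We
have not optimized the numerical constants.

\begin{lem}\label{lem:main}
Let Assumption~\ref{as:noise} hold, and let $0<\eps<1$ satisfy
$\eps^2\sqrt D\,\delta\ge2^{10}$. Outside an event of probability at most
$\frac13\exp\big\{-\frac{\eps^2D\delta^2}{128(1+\delta)}\big\}$,
\[
  \RSS_c(\bm Y)\ge(1-1/k_c)\|\bm E\|_F^2+(1-\eps)D\delta
  \qquad\text{for all }c\in\mathcal W .
\]
\end{lem}

The main theorem follows by inserting this bound in \eqref{eq:wrong} and
comparing with \eqref{eq:true}.

\begin{thm}\label{thm:main}
In model \eqref{eq:model}, let Assumption~\ref{as:noise} hold. If
$\kappa\ge2\ln2$ and $\kappa\eta_0\le2^{-11}D\ln(1+\delta)$, then
\begin{equation}\label{eq:main}
  \Prob\Big[\IC(c_0)<\min_{c\in\mathcal W}\IC(c)\Big]
  \ge1-\exp\big\{-2^{-10}D\,(\delta^2\wedge\sqrt\delta)\big\}.
\end{equation}
In particular, under Assumptions~\ref{as:noise} and~\ref{as:penalty}, the bound
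\eqref{eq:main} holds for all large $D$, and the probability tends to one.
\end{thm}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~3 of \citet{kopa}. With
$\alpha=1+\delta$, the lower bound stated there is
\begin{equation}\label{eq:old}
  1-\exp\{-CD+\ln(MN)\},\qquad
  C\gtrsim(\alpha^{1/3}-1)\wedge
  \Big(\frac{\alpha-\alpha^{2/3}}{1+\lambda/\sigma}\Big)^2 ,
\end{equation}
where $\gtrsim$ means that the ratio of the two sides has a positive lower
limit. As $\alpha^{1/3}-1\le\sqrt\delta$ and
$0\le\alpha-\alpha^{2/3}\le\delta$, this follows from \eqref{eq:main}. Their
Assumption~1 on the dimension and Assumption~3 on the representation gap are
not used. In particular, the condition
$D^{1/4}(\lambda/\sigma)\psi^2\to\infty$ can be dropped.
\end{remark}

\begin{remark}
The absence of $\ln(MN)$ from \eqref{eq:main} matters for weak signals. Take
$M=N$, $\eta_0=2\sqrt D$, $\kappa=2$, $\psi$ bounded away from zero, and
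$\delta=\omega/\sqrt D$, where $\omega\to\infty$ and $\omega^2=o(\ln M)$. All
the original hypotheses hold, but the order guaranteed for $CD$ is only
$\omega^2$, so \eqref{eq:old} does not by itself give consistency.
Theorem~\ref{thm:main} bounds the error probability by
$\exp(-2^{-10}\omega^2)$, which tends to zero.
\end{remark}

\begin{remark}
Lemma~\ref{lem:main} does not involve $\kappa$, and its lower bound is at least
$\frac12\|\bm E\|_F^2+(1-\eps)D\delta$. If $\liminf\delta>1/2$ and $\eps$ is
small and fixed, this exceeds $\|\bm E\|_F^2\ge\RSS_{c_0}(\bm Y)$ with
probability tending to one. So $\kappa=0$ is consistent for such signals, as
noted in Remark~6 of \citet{kopa}.
\end{remark}

The next statement is Theorem~2 of \citet{kopa}, again with fewer hypotheses.
It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:gap}
In model \eqref{eq:model}, under Assumptions~\ref{as:noise}
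and~\ref{as:penalty},
\[
  \min_{c\in\mathcal W}\Ex[\IC(c)]-\Ex[\IC(c_0)]
  \ge D\ln(1+\delta)\cdot(1+o(1)).
\]
\end{thm}

\subsection{Model Selection under Random Scheme}\label{sec:random}

The bound \eqref{eq:main} depends on the signal only through $\delta$, so it
extends to random signals by conditioning.

\begin{corr}\label{cor:random}
Let $(\lambda,\bm A,\bm B)$ be random and independent of $\bm E$, with a
nonrandom configuration $c_0$. Suppose that Assumption~\ref{as:noise} holds,
that Assumption~\ref{as:penalty} holds with a deterministic sequence $\delta_0$
in place of $\delta$, and that $\Prob[\delta\ge\delta_0/4]\to1$. Then $c_0$ is
selected with probability tending to one.
\end{corr}

Assumption~4 of \citet{kopa} supplies deterministic $\lambda_0$ and $\psi_0$
such that $\lambda^2\ge\lambda_0^2/2$ and $\psi^2\ge\psi_0^2/2$ with probability
tending to one. Taking $\delta_0=(\lambda_0/\sigma)^2\psi_0^2$, with $\kappa$ in
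the corresponding range, gives the consistency statement of their Theorem~4.

\section{Conclusion and Discussions}\label{sec:conclusion}

The consistency of KoPA comes down to two facts. A rank one fit under a wrong
configuration absorbs about a fraction $1/k$ of the noise, and a penalty with
$\kappa\ge2\ln2$ compensates for that fraction. A net on the short side of the
rearranged matrix proves the first, and convexity proves the second.

We have not revisited the other results of \citet{kopa}, such as the estimation
rates, the expected criteria for random signals, or the two-term model. The
proof of Lemma~\ref{lem:main} uses no property of $\bm X$ other than
\eqref{eq:delta}, so it may also be useful for sums of Kronecker products.

\begin{thebibliography}{99}

\bibitem[Baraud et~al.(2009)]{bgh}
Y.~Baraud, C.~Giraud and S.~Huet.
Gaussian model selection with an unknown variance.
\emph{Annals of Statistics}, 37:630--672, 2009.

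\bibitem[Birg\'e and Massart(2001)]{bm}
L.~Birg\'e and P.~Massart.
Gaussian model selection.
\emph{Journal of the European Mathematical Society}, 3:203--268, 2001.

\bibitem[Boucheron et~al.(2013)]{blm}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[Cai et~al.(2019a)]{kopa}
C.~Cai, R.~Chen and H.~Xiao.
KoPA: Automated Kronecker product approximation.
arXiv:1912.02392, 2019a. Journal version:
\emph{Journal of Machine Learning Research}, 23(236):1--44, 2022.

\bibitem[Cai et~al.(2019b)]{hybrid}
C.~Cai, R.~Chen and H.~Xiao.
Hybrid Kronecker product decomposition and approximation.
arXiv:1912.02955, 2019b.

\bibitem[Cai et~al.(2019c)]{completion}
C.~Cai, R.~Chen and H.~Xiao.
Matrix completion using Kronecker product approximation.
arXiv:1911.11774, 2019c.

\bibitem[Cai and Zhang(2018)]{caizhang}
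T.~T. Cai and A.~Zhang.
Rate-optimal perturbation bounds for singular subspaces with applications to
high-dimensional statistics.
\emph{Annals of Statistics}, 46:60--89, 2018.

\bibitem[Giraud(2011)]{giraud}
C.~Giraud.
Low rank multivariate regression.
\emph{Electronic Journal of Statistics}, 5:775--799, 2011.

\bibitem[Laurent and Massart(2000)]{lm}
B.~Laurent and P.~Massart.
Adaptive estimation of a quadratic functional by model selection.
\emph{Annals of Statistics}, 28:1302--1338, 2000.

\bibitem[Tao and Vu(2010)]{taovu}
T.~Tao and V.~Vu.
Random matrices: Universality of ESDs and the circular law. With an appendix by
M.~Krishnapur.
\emph{Annals of Probability}, 38:2023--2065, 2010.

\bibitem[Van~Loan and Pitsianis(1993)]{vlp}
C.~F. Van~Loan and N.~Pitsianis.
Approximation with Kronecker products.
In \emph{Linear Algebra for Large Scale and Real-Time Applications},
pages 293--314. Kluwer, 1993.

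\bibitem[Vershynin(2012)]{vershynin}
R.~Vershynin.
Introduction to the non-asymptotic analysis of random matrices.
In \emph{Compressed Sensing: Theory and Applications}, pages 210--268.
Cambridge University Press, 2012.

\end{thebibliography}

\newpage
\appendix
\centerline{\bf\Large Appendix}

\section{Proof of Lemma~\ref{lem:main}}\label{app:lemma}

Fix $c\in\mathcal W$, and let $\bm X$, $\bm E$ and $\bm Y$ stand for their
$k\times\ell$ rearrangements. Define two quadratic forms on $\mathbb R^k$ by
\begin{align*}
  h(u)&=\|\bm X\|_F^2\|u\|^2-\|\bm X'u\|^2,\\
  g(u)&=\big(2\langle\bm X,\bm E\rangle+\|\bm E\|_F^2/k\big)\|u\|^2
        -2u'\bm X\bm E'u-\|\bm E'u\|^2 .
\end{align*}
For a unit vector $u$, we have $h(u)=\|(\bm I-uu')\bm X\|_F^2\ge D\delta$ by
\eqref{eq:rss} and \eqref{eq:delta}, and expanding the square gives
\[
  \|(\bm I-uu')\bm Y\|_F^2=(1-1/k)\|\bm E\|_F^2+h(u)+g(u).
\]
By \eqref{eq:rss}, the claimed inequality for $c$ therefore holds as soon as
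\begin{equation}\label{eq:goal}
  |g(u)|\le\eps h(u)\qquad\text{for all }u\in\mathbb R^k .
\end{equation}

\medskip\noindent\emph{One direction.}
Fix a unit vector $u$, write $h=h(u)$, and let $\bm O$ be an orthogonal matrix
with first row $u'$. The entries $Z_{ij}$ of $\bm O\bm E$ are independent
standard normal. With $(b_{ij})=\bm O(\bm I-uu')\bm X$,
\[
  g(u)=\frac{\|\bm E\|_F^2}{k}-\|\bm E'u\|^2
       +2\langle(\bm I-uu')\bm X,\bm E\rangle
      =\sum_{i,j}\big\{a_i(Z_{ij}^2-1)+2b_{ij}Z_{ij}\big\},
\]
where $a_1=1/k-1$ and $a_2=\dots=a_k=1/k$ sum to zero. Note that $|a_i|\le1$,
$\sum_ia_i^2=1-1/k\le1$ and $\sum_{i,j}b_{ij}^2=h$. For a standard normal $Z$,
$|x|\le1/4$ and $y\in\mathbb R$,
\[
  \ln\Ex\,e^{x(Z^2-1)+yZ}
  =-x-\tfrac12\ln(1-2x)+\frac{y^2}{2(1-2x)}\le2x^2+y^2 .
\]
Hence $\ln\Ex\,e^{sg(u)}\le4s^2(\ell+h)$ for $|s|\le1/4$. Markov's inequality
with $s=\pm\eps h/\{16(\ell+h)\}$ yields
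\begin{equation}\label{eq:one}
  \Prob\big[|g(u)|>\eps h(u)/2\big]
  \le2\exp\Big\{-\frac{\eps^2h^2}{64(\ell+h)}\Big\}\le2e^{-t_k},
  \qquad t_k:=\frac{\eps^2D\delta^2}{64(1/k+\delta)},
\end{equation}
because $h^2/(\ell+h)$ increases with $h$, $h\ge D\delta$ and $\ell=D/k$. The
event in \eqref{eq:one} is unchanged when $u$ is rescaled, so the bound
$2e^{-t_k}$ holds for every $u\ne0$.

\medskip\noindent\emph{All directions.}
The form $h$ is deterministic and positive definite. Use $\sqrt h$ as the
Euclidean norm on $\mathbb R^k$, and let $\mathcal N$ be a maximal subset of the
sphere $\{h=1\}$ with mutual distances greater than $1/4$. The balls of radius
$1/8$ around its points are disjoint and lie in a ball of radius $9/8$, so
$|\mathcal N|\le9^k$.

Let $\mu=\max_{h=1}|g|$, which is the operator norm of the symmetric bilinear
form $g(\cdot,\cdot)$ associated with $g$. If $u$ attains the maximum and
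$v\in\mathcal N$ is within $1/4$ of $u$, then
$|g(u)-g(v)|=|g(u-v,u+v)|\le\mu/2$. Thus $\mu\le2\max_{\mathcal N}|g|$. By
\eqref{eq:one}, \eqref{eq:goal} fails with probability at most
$2\cdot9^ke^{-t_k}$.

\medskip\noindent\emph{All configurations.}
Since $k\le\sqrt D$ and $1\le\sqrt D\,\delta$,
\[
  \frac{t_k}{k}=\frac{\eps^2D\delta^2}{64(1+k\delta)}
  \ge\frac{\eps^2\sqrt D\,\delta}{128}\ge8 .
\]
Also $t_k\ge t_1$, so $t_k\ge4k+t_1/2$. At most $2k$ configurations share a
value of $k$, and $9e^{-4}<1/6$. The probability that \eqref{eq:goal} fails for
some $c\in\mathcal W$ is thus at most
\[
  \sum_{k\ge2}4k\,6^{-k}e^{-t_1/2}=\frac{22}{75}\,e^{-t_1/2}
  \le\frac13\exp\Big\{-\frac{\eps^2D\delta^2}{128(1+\delta)}\Big\}.
\]
This proves the lemma.\qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:random}}
\label{app:main}

The hypotheses give $2\sqrt D\le\kappa\eta_0\le2^{-11}D\delta$, so
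Lemma~\ref{lem:main} applies with $\eps=1/2$. Put $r=\sqrt{1+\delta}$. Since
$\Ex\exp(\|\bm E\|_F^2/4)=2^{D/2}$ and $D\ge4$, Markov's inequality gives
\[
  \Prob\big[\|\bm E\|_F^2>2D(1+r)\big]\le(2/e)^{D/2}e^{-Dr/2}
  \le\tfrac23e^{-Dr/2}.
\]
Outside this event and the exceptional event of the lemma, \eqref{eq:true} and
\eqref{eq:wrong} show that every $c\in\mathcal W$ satisfies
\[
  \IC(c)-\IC(c_0)+\kappa\eta_0
  \ge D\ln\Big(1+\frac{D\delta}{2\|\bm E\|_F^2}\Big)
  \ge D\ln\Big(1+\frac{r-1}{4}\Big)
  \ge\frac D4\ln r .
\]
Here we used $\delta=(r-1)(r+1)$ and the concavity of the logarithm. The right
side equals $\frac18D\ln(1+\delta)>\kappa\eta_0$, so $\IC(c)>\IC(c_0)$. The two
exceptional events have total probability at most
\[
  \tfrac13\exp\Big\{-\frac{D\delta^2}{512(1+\delta)}\Big\}+\tfrac23e^{-Dr/2}
  \le\exp\big\{-2^{-10}D\,(\delta^2\wedge\sqrt\delta)\big\},
\]
which is \eqref{eq:main}. Under Assumption~\ref{as:penalty},
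$D(\delta^2\wedge\sqrt\delta)\ge(D\delta^2)\wedge D\to\infty$.\qed

\medskip
For Corollary~\ref{cor:random}, condition on $(\lambda,\bm A,\bm B)$. On the
event $\{\delta\ge\delta_0/4\}$ we have $\ln(1+\delta)\ge\frac14\ln(1+\delta_0)$,
so for large $D$ Theorem~\ref{thm:main} applies throughout this event. There the
conditional error probability is at most
$\exp\{-2^{-14}D(\delta_0^2\wedge\sqrt{\delta_0})\}$, which tends to zero.\qed

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

Lemma~\ref{lem:main} bounds the median of a wrong criterion from below, and a
variance bound transfers this to the mean. We use the Gaussian Poincar\'e
inequality: if $Z$ is a standard normal vector and $f$ is Lipschitz, then
$\Var f(Z)\le\Ex\|\nabla f(Z)\|^2$. See \citet[Theorem~3.20]{blm} for smooth
$f$; the Lipschitz case follows by mollification.

\begin{lem}\label{lem:var}
Under Assumption~\ref{as:noise}, if $D\ge36$, then $\Var[\IC(c)]\le48D$ for
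every $c\in\mathcal C$.
\end{lem}

\begin{proof}
Write $S=\RSS_c(\bm Y)$. We first bound $\Ex[1/S]$. Choose
$n=\lfloor k/2\rfloor$ disjoint pairs of rows of $\mathcal R_c[\bm Y]$. Let
$\bm G_i$ be the $2\times2$ Gram matrix of the $i$-th pair. Its smaller
eigenvalue $w_i$ is the squared distance from that pair to the matrices of rank
at most one. A rank one fit restricts to such a matrix on each pair, so
$S\ge\sum_iw_i$.

Let $d_{i1}$ and $d_{i2}$ be the distances from each row of the pair to the line
spanned by the other. Inverting $\bm G_i$ gives, almost surely,
\[
  w_i^{-1}\le\tr\bm G_i^{-1}=d_{i1}^{-2}+d_{i2}^{-2};
\]
the equality is the two-row case of the negative second moment identity of
\citet{taovu}. Given the other row, $d_{ij}^2$ is noncentral chi-square with
$\ell-1$ degrees of freedom, hence a mixture of central chi-squares with at
least that many. Therefore $\Ex\,d_{ij}^{-2}\le1/(\ell-3)$. By the inequality
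between arithmetic and harmonic means, and because $n\ge k/3$ and $\ell\ge6$,
\[
  \Ex[1/S]\le\frac1{n^2}\sum_{i=1}^n\Ex\,w_i^{-1}
  \le\frac{2}{n(\ell-3)}\le\frac{12}{D}.
\]

Being a distance to a fixed set, $\sqrt S$ is a $1$-Lipschitz function of
$\bm E$. For $\tau>0$, the function $f=\ln(S+\tau)$ is thus Lipschitz, with
$\|\nabla f\|^2\le4/S$ almost everywhere. The Poincar\'e inequality gives
$\Var[\ln(S+\tau)]\le48/D$. Both $S$ and $1/S$ are integrable, so dominated
convergence lets us send $\tau$ to zero. Multiplying by $D^2$ finishes the
proof.
\end{proof}

Now fix $0<\eps<1/2$. Since $\sqrt D\,\delta\to\infty$, Lemma~\ref{lem:main}
applies for large $D$, and Chebyshev's inequality gives
$\Prob[\|\bm E\|_F^2<D-\eps D\delta]\le2/(\eps^2D\delta^2)\to0$. By
\eqref{eq:wrong}, for large $D$ it holds with probability at least $1/2$ that
\[
  \IC(c)\ge L:=D\ln D+D\ln\{1+(1-2\eps)\delta\}
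  \qquad\text{for all }c\in\mathcal W .
\]
If $\Ex[\IC(c)]<L$, it follows that
$\Var[\IC(c)]\ge\frac12(L-\Ex[\IC(c)])^2$. In either case, Lemma~\ref{lem:var}
gives $\Ex[\IC(c)]\ge L-10\sqrt D$. On the other hand, \eqref{eq:true} and
Jensen's inequality give $\Ex[\IC(c_0)]\le D\ln D+\kappa\eta_0$. Using concavity
and $2\sqrt D\le\kappa\eta_0$, we obtain
\[
  \min_{c\in\mathcal W}\Ex[\IC(c)]-\Ex[\IC(c_0)]
  \ge(1-2\eps)D\ln(1+\delta)-6\kappa\eta_0 .
\]
The last term is $o(D\ln(1+\delta))$ by Assumption~\ref{as:penalty}, and $\eps$
is arbitrary.\qed

\end{document}
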